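\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[paper=a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\hM}{\widehat M_n}
\newcommand{\hY}{\widehat Y_n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}_n}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\title{The whole length spectrum of random hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be the random hyperbolic 3-manifold with boundary that Petri and Raimbault build from $n$ truncated tetrahedra. Roig-Sanchis showed that, in every bounded window, its length spectrum converges to a Poisson point process $(\ell_j)_{j\geq1}$. We remove the window. We couple the two so that, with probability at least $1-n^{-c}$,
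\[|\delta_n\ell_j(M_n)-\delta\ell_j|\leq (nj)^{-c}\quad\text{for all } j\geq1.\]
Here $\delta_n$ is the dimension of the limit set of $M_n$, and $\delta$ is that of the Apollonian gasket. We also prove that $n(\delta_n-\delta)$ has a limit law without atoms. It follows that, without rescaling, the two spectra can be matched within $o(1)$ up to length $L_n$ if and only if $L_n=o(n)$.
\end{abstract}

\maketitle

\section{Introduction}

The closed geodesics of a hyperbolic manifold are usually studied in one of two regimes. One can fix the manifold and let the length grow, which leads to prime geodesic theorems. Or one can bound the length and let the manifold be random and large, which leads to Poisson limit theorems. Results of either kind leave open what happens when length and volume grow together.

In this article we treat all lengths at once, for the \emph{random triangulations} of Petri and Raimbault \cite{PR}. Their manifold $M_n$ is a random gluing of $n$ truncated tetrahedra. With probability tending to one it is hyperbolic with totally geodesic boundary, and its volume is of order $n$. Roig-Sanchis \cite{RS1} proved that its primitive length spectrum converges in distribution to a Poisson point process $\cP$, whose intensity $\lambda$ is recalled in \eqref{intensity}. That theorem concerns lengths below a fixed bound, and it gives no rate. Our goal is to find out how far up $\cP$ describes $M_n$, and what replaces it afterwards.

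\subsection{Main results}
Let $\ell_1(M_n)\leq\ell_2(M_n)\leq\cdots$ be the lengths of the unoriented primitive closed geodesics of $M_n$, and let $\ell_1\leq\ell_2\leq\cdots$ be the points of $\cP$, both with multiplicity. Let $\delta_n$ be the Hausdorff dimension of the limit set of $\pi_1(M_n)$, and let $\delta=1.3056\ldots$ be that of the Apollonian gasket \cite{VW}. When $M_n$ is not a connected hyperbolic manifold, $\ell_j(M_n)$ and $\delta_n$ may be given arbitrary values.

\begin{theorem}\label{main}
There is $c>0$ such that, for all large $n$, $M_n$ and $\cP$ can be coupled so that, with probability at least $1-n^{-c}$,
\[|\delta_n\,\ell_j(M_n)-\delta\,\ell_j|\leq(nj)^{-c}\quad\text{and}\quad\Big|\frac{\ell_j(M_n)}{\ell_j}-1\Big|\leq n^{-c}\qquad\text{for all }j\geq1.\]
\end{theorem}

So the entire length spectrum is close to the Poisson process dilated by a single random factor. The second result gives the limit law of this factor.

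\begin{theorem}\label{limitlaw}
There are real numbers $b_k$, defined in \eqref{bk} and satisfying $b_k\asymp k^{2-2\delta}$ for large $k$, such that
\[n(\delta_n-\delta)\longrightarrow\Xi=\sum_{k\geq3}b_k\,\xi_k\quad\text{in distribution},\]
where the $\xi_k$ are independent Poisson variables of means $1/(2k)$. The law of $\Xi$ has no atoms.
\end{theorem}

This determines the exact range in which the theorem of \cite{RS1} holds with no correction.

\begin{corol}\label{sharp}
Let $L_n\to\infty$. There are couplings of $M_n$ and $\cP$ for which
\[\max_{j\,:\,\ell_j\leq L_n}|\ell_j(M_n)-\ell_j|\longrightarrow0\quad\text{in probability}\]
if and only if $L_n=o(n)$.
\end{corol}

The main ingredient is a prime geodesic theorem that is uniform in $n$. Write $N_n(L)=\#\{j:\ell_j(M_n)\leq L\}$ and $\Li(x)=\int_2^x dt/\log t$.

\begin{theorem}\label{pgt}
There is $c>0$ such that, for large $n$, with probability at least $1-n^{-c}$,
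\[N_n(L)=\tfrac12\Li(e^{\delta_nL})\big(1+O(e^{-cL})\big)\qquad\text{for all }L\geq\tfrac1{400}\log n.\]
The implied constant is absolute.
\end{theorem}

We have not optimised $c$. Up to a small multiple of $\log n$, our coupling matches individual geodesics with points of $\cP$ of the same combinatorial class. Above that it matches lengths by rank, and we make no claim about the statistics of their spacings.

\subsection{Structure and ideas of the proof}
As in \cite{PR,RS1}, we regard $M_n$ as a Dehn filling of a manifold $Y_n$ made of ideal octahedra. The first step counts geodesics of logarithmic length in $Y_n$. Such a geodesic can cross polynomially many octahedra, so we sort geodesics by how deep they go into the cusps. A probabilistic estimate handles depths below $n^{2/5}$ and a topological one handles larger depths. The two ranges meet because $\delta>5/4$.

Long geodesics also visit the parts of $M_n$ that the filling changes substantially. The second step therefore constructs the metric of $M_n$ directly, and compares it with that of $Y_n$ at every point.

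In the third step we transplant the Patterson--Sullivan eigenfunction of the Apollonian group to the complete extension of $M_n$. An edge of valence $k$ changes its energy by an amount $O(k^{2-2\delta})$, and this order is attained when $k$ is large. With a spectral gap, this gives Theorem \ref{limitlaw}.

In the last step, the gap gives a prime geodesic theorem for lengths above a large multiple of $\log n$. This range overlaps with that of the first step, and the theorems follow.

\subsection{Organisation}
Section \ref{model} describes the model and the intensity. The four steps occupy Sections \ref{step1} to \ref{step4}. Theorem \ref{limitlaw} is proved at the end of Section \ref{step3}, and the other results at the end of Section \ref{step4}.

\subsection{Notes and references}
The closest earlier results are those of Roig-Sanchis on bounded windows \cite{RS1} and on the expected systole \cite{RS2}. For random surfaces, Poisson limits are due to Petri \cite{Pet} and Mirzakhani--Petri \cite{MP}. Petri--Th\"ale \cite{PT} reached slowly growing windows with the Chen--Stein method, whose use for $M_n$ is suggested in \cite{RS1}. Wu--Xue \cite{WX} proved a uniform prime geodesic theorem for Weil--Petersson random surfaces. For a fixed manifold of infinite volume such theorems are well known; see \cite{GN,MMO}.

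Hide, Petri, Roig-Sanchis and Thomas \cite{HPRT} obtained a nearly optimal spectral gap for random covers of the Apollonian orbifold. Their model is close to the unfilled one here. We need only some uniform gap, but we need it after filling. For continuity of the dimension of limit sets see \cite{McM}, and for its comparison with $\delta$ in manifolds with geodesic boundary see \cite{DSV}.

Several of our tools are borrowed. Lemma \ref{BS} is the argument of Broder--Shamir \cite{BS}, and the coupling in Lemma \ref{stein} is of the kind used in \cite{JP}. Lemma \ref{gap} starts from the transfer method of Brooks and Burger \cite{Br1,Bur}. The conformal comparison of a cusp with a disc comes from Brooks' work on surfaces \cite{Br2}. Finding a hyperbolic metric by solving for edge lengths is also an established approach; see \cite{FGH} for triangulations with all valences at least ten.

\section{Random manifolds: The probabilistic model}\label{model}

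Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $n$ is large.

\subsection{The gluing}
Take $n$ oriented truncated tetrahedra. Pair their hexagonal faces uniformly at random, and give each pair one of its three orientation-reversing identifications, uniformly and independently. We write $\PP^*,\E^*$ for this model. The dual graph $G_n$ follows the $4$-regular configuration model, so it is simple with probability bounded below \cite{Bol}. The manifold $M_n$ is the gluing conditioned on $G_n$ being simple, and we write $\PP,\E$ for its law. Thus $\E X\leq C\,\E^*X$ for $X\geq0$.

An \emph{edge} will be an interior edge of the gluing; the edges of dual graphs will be called \emph{links}. A \emph{cycle} is an embedded circle in $G_n$. A \emph{corner} is a tetrahedron together with one of its six edges. Going round an edge $e$ gives a closed non-backtracking walk in $G_n$, whose length $k_e$ is the \emph{valence} of $e$. By orientability, this walk passes each corner at $e$ exactly once. In $M_n$ all valences are at least $3$.

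Let $E_k$ be the number of edges of valence $k$. By \cite[Theorem 2.4]{PR}, we have $\E^*\sum_kE_k=O(\log n)$, and $\E^*E_k=O(1/k)$ for $k\leq n^{1/3}$. Hence
\begin{equation}\label{Sigma}
\Sigma_{n,K}:=\sum_{e\,:\,k_e>K}k_e^{2-2\delta}\quad\text{satisfies}\quad\E\,\Sigma_{n,K}\leq CK^{2-2\delta}+o(1).
\end{equation}
We put $\Sigma_n=\Sigma_{n,2}$.

\subsection{The Apollonian tiling}
In the upper half-space $\HH=\{(x+iy,t):t>0\}$, let $D$ be the slab $|x|\leq1$ minus the open unit half-balls centred at $\pm i$. It is bounded by four mutually tangent planes, and has six cusps at the points of tangency. Reflections in the faces tile $\HH$ by copies of $D$, called \emph{cells}. The dual graph is a $4$-regular tree.

Let $\Gamma$ be the group of orientation-preserving symmetries of the tiling. It is geometrically finite, and its limit set is an Apollonian gasket in the strip $|y|\leq1$. The convex hull of the gasket meets each cell in a regular ideal octahedron. Every parabolic element of $\Gamma$ is conjugate to a power of $P:z\mapsto z+2$. We fix a base point $o\in D$.

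Gluing $n$ copies of $D$ in the pattern of $M_n$ gives a complete hyperbolic manifold $\hY$, whose metric we call $g_0$. Its convex core is the octahedral manifold $Y_n$ of \cite{PR,RS1}. Topologically, $Y_n$ is $M_n$ with its edges removed, and the parabolic elements of $\pi_1(Y_n)$ die in $\pi_1(M_n)$.

Near the cusp $\infty$ put $\rho=\sqrt{y^2+t^2}$ and $\sinh u=y/t$. Then
\begin{equation}\label{cusp}
g_0=du^2+\cosh^2u\;\frac{d\rho^2+dx^2}{\rho^2}.
\end{equation}
Let $\rho_0$ be a large absolute constant, to be fixed in Proposition \ref{cell}. The translates of $\{\rho\geq\rho_0\}$ are the \emph{cusp regions}. They are disjoint, and the closure of their complement is the \emph{thick part}. The \emph{depth} of a point is $\rho$ in a cusp region and $\rho_0$ in the thick part. We will use the following fact:
\begin{equation}\label{cross}
\begin{gathered}
\text{a path that joins two faces of a cell, and contains a point}\\
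\text{of depth at most $H$, has length at least $c/H$.}
\end{gathered}
\end{equation}
Near a cusp this follows from \eqref{cusp}. Elsewhere it holds because the closures of two faces meet only at a cusp.

By Sullivan's results \cite{Su1,Su2}, the critical exponent of $\Gamma$ is $\delta$ and
\begin{equation}\label{orbit}
\#\{h\in\Gamma:d(o,ho)\leq L\}\leq Ce^{\delta L}.
\end{equation}
The only numerical information we need is $1.3<\delta<1.4$.

\subsection{Words and the intensity}
A \emph{frame} is a cell together with one of its faces and one of the three cusps of that face. It determines a directed link, the one entering the cell through that face. The group $\Gamma$ acts simply transitively on the frames of the tiling. Fix a frame $f_0$ of $D$. Each of the $12n$ frames $f$ of $\hY$ determines a local isometry $\pi_f:\HH\to\hY$ that respects cells and sends $f_0$ to $f$. The formula $fw=\pi_f(wf_0)$ defines a right action of $\Gamma$, and the stabiliser of $f$ is the fundamental group of $\hY$ based at $f$.

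Let $W_k$ be the set of $w\in\Gamma$ that translate the dual tree by $k$ along an oriented axis containing the directed link of $f_0$. We write $|w|=k$, and $\ell(w)$ for the translation length in $\HH$. A pair $(f,w)$ with $w\in W_k$ and $fw=f$ describes a closed, cyclically non-backtracking walk of length $k$ in $G_n$. Primitive closed geodesics of $Y_n$ correspond to primitive such walks with $w$ loxodromic, up to rotation and reversal. A cycle of length $k$ is described by exactly $6k$ pairs.

The \emph{class} $[w]$ is the set of conjugates of $w^{\pm1}$ in $W_k$. We put $\lambda_{[w]}=\#[w]/(6k)$, which is at most $1$. The intensity of $\cP$ is
\begin{equation}\label{intensity}
\lambda(I)=\sum_{\substack{[w]\text{ loxodromic}\\ |w|\geq3,\ \ell(w)\in I}}\lambda_{[w]}.
\end{equation}
This is the measure of \cite{RS1}. Indeed, the nine letters used there form $W_1$, up to a change of coordinates. A word of $k$ letters has weight $1/(2k3^k)$ there, and each element of $W_k$ is spelled by $3^{k-1}$ words.

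The set $W_k$ has three parabolic elements, one for each cusp of the face of $f_0$. They form one class, with $\lambda_{[w]}=1/(2k)$.

\subsection{Typical gluings}

\begin{lemma}\label{BS}
Let $\mathcal T$ be a subtree of the dual tree that contains $D$ and has $s\leq n$ links. The expected number of frames $f$ for which the graph $\pi_f(\mathcal T)$ contains two distinct cycles is $O(s^4/n)$, under $\PP^*$ and hence under $\PP$.
\end{lemma}

\begin{proof}
Fix $f$ and reveal the gluings along $\mathcal T$ one at a time. Given the past, a new gluing leads to a tetrahedron already visited with probability $O(s/n)$. Two cycles require two such steps, which has probability $O(s^4/n^2)$. Now sum over $f$.
\end{proof}

Put $r_n=\lfloor\frac1{10}\log_3n\rfloor$. Let $\cG$ be the event that:
\begin{itemize}
\item[$\diamond$] every ball of radius $r_n$ in $G_n$ spans at most one cycle;
\item[$\diamond$] every set of $s\leq n/2$ vertices has at least $s/100$ outgoing links;
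\item[$\diamond$] $\Sigma_n\leq\sqrt n$.
\end{itemize}

\begin{lemma}\label{typical}
We have $\PP(\cG)=1-O(n^{-1/2})$. On $\cG$, the walks round the edges of valence at most $r_n/4$ are cycles, at mutual distances greater than $r_n/2$.
\end{lemma}

\begin{proof}
The first condition is handled by Lemma \ref{BS}, applied to a ball of radius $r_n+1$, and the third by \eqref{Sigma}. For the second, a given set of $2t$ faces is paired within itself with probability $\binom{2n}{t}/\binom{4n}{2t}\leq\binom{2n}t^{-1}$. So the condition fails with $\PP^*$-probability at most
\[\sum_{1\leq s\leq n/2}\ \sum_{\substack{j\leq s/100\\ j\text{ even}}}\binom ns\binom{4s}j\binom{2n}{2s-j/2}^{-1}\leq\sum_{1\leq s\leq n/2}\big(1.1\,(s/n)^{0.9}\big)^s=O(n^{-0.9}),\]
where we used $\binom{2n}{2s-j/2}\geq\binom ns\binom n{s-j/2}$.

On $\cG$, the walk round an edge of valence at most $r_n/4$ lies in a ball with one cycle, so it is a power of that cycle. It passes no corner twice, so it is the cycle itself. A cycle determines the corners it passes, so different edges give different cycles. Two of these within distance $r_n/2$ would lie in one ball of radius $r_n$.
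\end{proof}

The union of the cells round such an edge will be called its \emph{ring}.

\section{Proof step 1: Geodesics of logarithmic length in $Y_n$}\label{step1}

\subsection{Counting words}
The \emph{depth} of a loxodromic element, or of a closed geodesic, is the largest depth on its axis.

\begin{lemma}\label{words}
Let $w$ be loxodromic, of depth in $[H,2H]$. Then $|w|\leq CH\ell(w)$, and $w$ is conjugate to $P^jh$ with
\[|j|\leq CH,\qquad d(o,ho)\leq\ell(w)-2\log H+C.\]
Consequently $H\leq Ce^{\ell(w)/2}$, and at most $Ce^{\delta L}H^{1-2\delta}$ classes have length at most $L$ and depth in $[H,2H]$.
\end{lemma}

\begin{proof}
The axis crosses $|w|$ cells in one period, so the first claim follows from \eqref{cross}. The axis lies in the convex hull of the gasket. If $H\leq2\rho_0$, it therefore passes within bounded distance of $\Gamma o$, and we take $j=0$.

Otherwise, conjugate $w$ so that the largest depth is attained in the cusp at $\infty$. The axis is a semicircle in the slab $|y|\leq1$, of radius between $H-1$ and $2H$. It enters and leaves the horoball $\{t>\rho_0\}$ at points $p_-,p_+$ with $d(p_-,p_+)\geq2\log H-C$. This horoball is disjoint from its image under $w$, so $d(p_+,wp_-)=\ell(w)-d(p_-,p_+)$. After conjugating by a power of $P$, the point $p_-$ is within bounded distance of $o$, and $p_+$ is within bounded distance of $P^jo$ for some $|j|\leq CH$. Take $h=P^{-j}w$. The count follows from \eqref{orbit}.
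\end{proof}

Summing over dyadic $H$, there are $O(e^{\delta L})$ loxodromic classes of length at most $L$. In particular, their lengths are bounded away from zero.

\subsection{Distribution of cycles}
Let $Z_{n,[w]}$ be the number of cycles of class $[w]$.

\begin{lemma}\label{stein}
Let $\mathcal A$ be a set of $q$ classes with $|w|\leq n^{1/50}$. Under $\PP^*$:
\begin{enumerate}
\item $\E^*Z_{n,[w]}=\lambda_{[w]}(1+O(n^{-1/2}))$ for $[w]\in\mathcal A$;
\item the variance of $\sum_{\mathcal A}Z_{n,[w]}$ is $O(q+q^2n^{-1/2})$;
\item the vector $(Z_{n,[w]})_{\mathcal A}$ is within $O(q^2n^{-1/2})$, in total variation, of independent Poisson variables with means $\lambda_{[w]}$.
\end{enumerate}
If all the classes have $|w|\geq3$, then \textup{(3)} also holds under $\PP$.
\end{lemma}

\begin{proof}
Following the walk of $w\in W_k$ from each frame gives, for any $k\leq n$,
\begin{equation}\label{mean}
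\E^*Z_{n,[w]}=\lambda_{[w]}\prod_{i=0}^{k-1}\frac{4n-4i}{4n-2i-1}\leq2.
\end{equation}
This proves (1). Put $m=n^{1/50}$. Let $\alpha$ run over the sets of gluings that form a cycle with class in $\mathcal A$. Let $I_\alpha$ be the indicator that $\alpha$ is present, and $p_\alpha=\E^*I_\alpha$. We claim that
\begin{equation}\label{cov}
\sum_\alpha p_\alpha^2+\sum_{\alpha\neq\beta}|\Cov(I_\alpha,I_\beta)|\leq Cq^2m^6/n.
\end{equation}
If $\alpha$ and $\beta$ share no tetrahedron, then $\E^*I_\alpha I_\beta=p_\alpha p_\beta(1+O(m^2/n))$. By symmetry, the sum of $p_\alpha p_\beta$ over the other pairs is $O(q^2m^2/n)$. Two distinct cycles through a common tetrahedron are the image under some $\pi_f$ of a tree $[D,wD]\cup[D,hw'D]$, where $[w],[w']\in\mathcal A$ and $hD=D$. There are at most $12(6mq)^2$ such trees. By Lemma \ref{BS}, the expected number of these pairs is $O(q^2m^6/n)$. This proves \eqref{cov}, and hence (2).

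We use the Chen--Stein bound \cite[Chapter 10]{BHJ}. Suppose that, for each $\alpha$, $(J_{\beta\alpha})_\beta$ has the law of $(I_\beta)_\beta$ given $I_\alpha=1$ and is defined on the same space. Then $(I_\alpha)$ is within
\[\sum_\alpha p_\alpha\Big(p_\alpha+\sum_{\beta\neq\alpha}\E^*|J_{\beta\alpha}-I_\beta|\Big)\]
of independent Poisson variables with means $p_\alpha$, in total variation.

To build $J_{\beta\alpha}$, impose the gluings of $\alpha$ one at a time. Whenever this frees two other faces, glue them to each other by a uniform identification. The result has the required law. If $\beta$ is incompatible with $\alpha$ then $J_{\beta\alpha}=0$, and otherwise $J_{\beta\alpha}\geq I_\beta$. In both cases $p_\alpha\E^*|J_{\beta\alpha}-I_\beta|=|\Cov(I_\alpha,I_\beta)|$. So (3) follows from \eqref{cov} and (1).

For the last statement, add to $\mathcal A$ the finitely many classes with $|w|\leq2$, and condition on their counts being zero.
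\end{proof}

\subsection{Clean geodesics}
We call a primitive closed geodesic of $Y_n$ \emph{clean} if:
\begin{itemize}
\item[$\diamond$] its depth is at most $n^{1/100}$ and its walk is a cycle;
\item[$\diamond$] all edges of the tetrahedra on or adjacent to this cycle have valence above $n^{1/10}$.
\end{itemize}
Let $Z_n(L)=\sum Z_{n,[w]}$, the sum being over loxodromic classes with $|w|\geq3$, length at most $L$ and depth at most $n^{1/100}$. Let $B_n(L)$ be the number of primitive closed geodesics of $Y_n$ of length at most $L$ that are not clean, where \emph{those of depth above $n^{2/5}$ are counted only up to free homotopy in $M_n$}.

\begin{prop}\label{moments}
Uniformly for $0\leq L\leq\log^2n$,
\[\E B_n(L)\leq Cn^{-1/70}e^{\delta L},\qquad\E\big|Z_n(L)-\lambda([0,L])\big|\leq C\big(e^{\delta L/2}+n^{-1/70}e^{\delta L}\big).\]
\end{prop}

\begin{proof}
By Lemma \ref{words}, the classes in $Z_n(L)$ have $|w|\leq n^{1/50}$, and the deeper classes contribute $O(n^{-0.016}e^{\delta L})$ to $\lambda([0,L])$. So the second estimate follows from Lemma \ref{stein}(1),(2).

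For the first, note that a primitive closed non-backtracking walk which is not a cycle covers two distinct cycles. We distinguish three ranges of depth.

\emph{Depth at most $n^{1/100}$.} Fix the class $[w]$. Attach to the path $[D,wD]$ at most one link, followed by a path of $\lfloor n^{1/10}\rfloor$ links turning round a cusp. There are $O(|w|)$ such trees. If a geodesic of class $[w]$ is not clean, then some $\pi_f$ maps one of them to a graph with two cycles. Here we use that a walk round an edge is parabolic, so it is not a power of a loxodromic cycle. By Lemma \ref{BS}, this range contributes $O(e^{\delta L}n^{1/50+4/10-1})$.

\emph{Depth in $[H,2H]$, with $n^{1/100}\leq H\leq n^{2/5}$.} By \eqref{mean} and Lemma \ref{BS}, each class contributes $O(1+(HL)^4/n)$. Summing over classes and dyadic $H$ gives
\[O\big(e^{\delta L}(n^{-0.016}+L^4n^{1-4\delta/5})\big),\]
and $1-4\delta/5<-0.04$.

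\emph{Depth above $n^{2/5}$.} The geodesic is represented by a frame $f$ and an element $P^jh$ fixing $f$, with $d(o,ho)\leq L-\frac45\log n+C$. If $P^{j'}h$ also fixes $f$, then so does $P^{j-j'}$, and this element dies in $\pi_1(M_n)$. So the homotopy class in $M_n$ depends only on $(f,h)$. By \eqref{orbit}, there are $O(n^{1-4\delta/5}e^{\delta L})$ such pairs.
\end{proof}

\section{Proof step 2: From $Y_n$ to $M_n$}\label{step2}

\subsection{Deforming one cell}
Given $\eta=(\eta_{ij})\in[0,2]^6$, equip $\R^4$, with basis $v_1,\dots,v_4$, with the form
\[\langle v_i,v_i\rangle=1,\qquad\langle v_i,v_j\rangle=-1-2\eta_{ij}^2.\]
Write $a=\sum a_iv_i$, $Q(a)=-\langle a,a\rangle$ and $|\eta|=\max\eta_{ij}$. If only $\eta_{12}$ is allowed to be non-zero, the form has signature $(3,1)$ and determinant $-16(1+\eta_{12}^2)$. So, for a small $\eta_*>0$, the signature is $(3,1)$ on the compact star-shaped set
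\[\mathcal K=\{\eta\in[0,2]^6:\text{at most one coordinate exceeds }\eta_*\}.\]
For $\eta\in\mathcal K$, the set $T_\eta=\{a:a_i\geq0,\ Q(a)=1\}$ is a polyhedron in the hyperboloid model, and $T_0=D$. If all $\eta_{ij}$ are positive, cutting $T_\eta$ along the planes $v_i^\perp$ leaves the compact hyperideal truncated tetrahedron with edge lengths $2\operatorname{arcsinh}\eta_{ij}$.

Let $\theta_e$ be the dihedral angle at $e=\{i,j\}$. If only $\eta_{12}$ is non-zero, the projections of $v_3,v_4$ to $\{v_1,v_2\}^\perp$ have squared norm $\eta_{12}^{-2}+1$ and product $\eta_{12}^{-2}-1$. In that case, therefore,
\begin{equation}\label{angle}
\theta_{12}=2\arctan\eta_{12}.
\end{equation}
We take $\eta_*$ so small that $\theta_e>2\pi/3$ whenever $\eta\in\mathcal K$ and $\eta_e=2$.

\begin{prop}\label{cell}
If $\rho_0$ is large enough, there are diffeomorphisms $F_\eta$ from $D$ to $T_\eta$ minus its edges, $\eta\in\mathcal K$, which depend continuously on $\eta$ together with their first derivatives, and have the following properties. Here $g$ is the hyperbolic metric pulled back by $F_\eta$.
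\begin{enumerate}
\item $F_\eta$ preserves each face. Its restriction to a face depends only on the three parameters of that face, and commutes with relabelling the vertices.
\item On the thick part, $C^{-1}g_0\leq g\leq Cg_0$ and $|g-g_0|\leq C|\eta|^2g_0$.
\item On the cusp region corresponding to $e$,
\begin{equation}\label{filled}
g=du^2+\omega\cosh^2u\;\frac{d\rho^2+\beta_e^2\,dx^2}{\rho^2},\qquad\omega=\Big(\frac{\eta_e\rho}{\sinh\eta_e\rho}\Big)^2.
\end{equation}
The function $\beta_e=\theta_e/(2\eta_e)$ extends to a positive continuous function on $\mathcal K$, and $\beta_e=1+O(|\eta|^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the squares $s_e=\eta_e^2$ as parameters. Let $\mathcal X$ be the set of pairs $(s,a)$ such that $\eta\in\mathcal K$, $Q(a)\geq0$, all $a_i\geq0$, and at least three $a_i$ are positive. It includes points at infinity, where $Q=0$.

\emph{Coordinates near an edge.} Take $e=\{1,2\}$. Let $\mathbf n$ be the unit vector along $v_1-v_2$, and let $p=(v_1+v_2)/2$. Then $p\perp\mathbf n$ and $Q(p)=\eta_e^2$. For a future-pointing $a$ with $Q(a)\geq0$, put $\bar a=a-\langle a,\mathbf n\rangle\mathbf n$ and $m=Q(\bar a)^{1/2}$. Where $m>0$, define $u$ and $\rho$ by
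\[\tanh u=\langle a,\mathbf n\rangle/m,\qquad\eta_e\coth(\eta_e\rho)=-\langle a,p\rangle/m.\]
The left side of the second equation means $1/\rho$ if $\eta_e=0$. Thus $u$ is the signed distance to the plane $\mathbf n^\perp$, and $\bar a/m$ is the projection to that plane.

If $\eta_e>0$, let $(r,\theta)$ be the polar coordinates of $\bar a/m$ about $p/\eta_e$, with $\theta$ measured from one face at $e$. Then $\sinh r=1/\sinh(\eta_e\rho)$. With $x=2\theta/\theta_e-1$, the metric $du^2+\cosh^2u\,(dr^2+\sinh^2r\,d\theta^2)$ becomes \eqref{filled}.

These coordinates are smooth in $(s,a)$, also at $s_e=0$. For $\rho$, this holds because $\eta_e\coth(\eta_e\rho)$ is analytic in $(s_e,\rho)$, with non-zero $\rho$-derivative. For the angle, let $\mathbf n'$ be the inward unit normal of the face $\theta=0$. Then
\[\frac{\sin\theta}{\eta_e}=\langle\bar a/m,\mathbf n'\rangle\,\frac{\sinh(\eta_e\rho)}{\eta_e}.\]
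Since $\arcsin(\eta_ez)/\eta_e$ is analytic in $(s_e,z)$ near $s_e=0$, the function $\theta/\eta_e$ extends smoothly there, as a horocyclic coordinate. So $\beta_e$ is smooth in $s$ and positive, and $\beta_e(0)=1$ by \eqref{angle}. It follows that $(m,\tanh u,\rho,x)$ are smooth coordinates for $0<\rho<\infty$, up to $Q=0$. At $s=0$ they are the coordinates of \eqref{cusp}.

\emph{The regions of large $\rho$.} On $\{\rho\geq\rho_0/2\}$ we have $-\langle a,p\rangle\leq(\eta_e+2/\rho_0)m$. By the reverse Cauchy--Schwarz inequality, $-\langle a,p\rangle\leq\eta_em$ forces $a\in\operatorname{span}(v_1,v_2)$, and then $a_1,a_2>0$. By compactness we can fix $\rho_0$ so that
\[\min(a_1,a_2)>\max(|a_3|,|a_4|)\quad\text{on }\{\rho\geq\rho_0/2\},\ \text{for all }\eta\in\mathcal K.\]
So the six regions are disjoint, and each meets only the two faces at its own edge. Within the cell, each is the full product $\{u\in\R,\ \rho\geq\rho_0/2,\ |x|\leq1\}$.

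Conversely, $\rho\to\infty$ along any sequence in $\mathcal X$ for which $a$ tends to a non-zero point of $\operatorname{span}(v_1,v_2)$. This is clear if $\eta_e$ stays away from $0$. If $\eta_e\to0$, we may assume $a\to p$. Then $-\langle a,p\rangle$ and $m^2$ are both comparable to $\eta_e^2+a_3+a_4$, so $1/\rho\leq-\langle a,p\rangle/m\to0$. Hence the part of $\mathcal X$ outside the six regions $\{\rho>\rho_0\}$ is compact modulo scaling.

\emph{The flow.} We lift each vector field $\partial/\partial s_{ij}$ to $\mathcal X$ in two ways. Let $V=\sum_la_l(\partial_{a_l}Q)\partial_{a_l}$. Then $VQ=\sum_la_l(\partial_{a_l}Q)^2$ is positive on $\mathcal X$, since the principal minors of sizes $3$ and $4$ of the form are non-zero. The first lift is
\[\frac{\partial}{\partial s_{ij}}-\frac{4a_ia_j}{VQ}\,V.\]
The second is defined on each region $\{\rho\geq\rho_0/2\}$, and keeps $(m,\tanh u,\rho,x)$ constant. Both lifts commute with scaling, annihilate $Q=m^2(1-\tanh^2u)$, and are tangent to the faces. On a face, both are determined by the data of that face, equivariantly under relabelling.

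Interpolate between the two lifts by a fixed cut-off function of $\rho$, using the first for $\rho\leq\rho_0/2$ and the second for $\rho\geq\rho_0$. All these properties persist. By the compactness above, we can integrate the lifts along the segment from $0$ to $s$, in either direction. This defines $F_\eta$ and gives (1) and (3).

On the closure of the thick part, including its points at infinity, $F_\eta$ is $O(|s|)$-close to the identity in $C^1$. The hyperbolic metric of the projectivised cone is
\[\frac{\langle da,da\rangle}{Q}+\frac{dQ^2}{4Q^2},\]
and $F_\eta$ preserves $Q$. So $|g-g_0|\leq C|s|\,|da|^2/Q$ on the slice $\sum a_i=1$. This slice is a Klein model, on which $g_0\geq c|da|^2/Q$. Hence $|g-g_0|\leq C|s|g_0$. The same argument for $F_\eta^{-1}$ gives $g_0\leq Cg$, and (2) follows.
\end{proof}

\subsection{The hyperbolic metric}

\begin{prop}\label{metric}
On $\cG$, there are numbers $\eta_e\asymp1/k_e$, one for each edge, such that the corresponding truncated cells $T_\eta$ glue to a hyperbolic metric on $M_n$ with totally geodesic boundary.
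\end{prop}

\begin{proof}
Let $\beta_->0$ be the minimum of the $\beta_e$ on $\mathcal K$. Let $\eta_e$ range over $[0,2]$ if $k_e\leq r_n/4$, and over $[0,\pi/(\beta_-k_e)]$ otherwise. By Lemma \ref{typical}, the parameters of every tetrahedron then lie in $\mathcal K$.

The total angle at $e$ is $2\eta_e\sum\beta_e$, the sum being over its $k_e$ corners. It vanishes at the lower end of the interval for $\eta_e$, and is at least $2\pi$ at the upper end, whatever the other parameters are. By the Poincar\'e--Miranda theorem, all total angles equal $2\pi$ at some point of the box. There $\eta_e\asymp1/k_e$. Paired faces are isometric, so the truncated cells glue as claimed.
\end{proof}

This metric is unique by Mostow rigidity. The untruncated cells glue to the complete convex cocompact manifold $\hM$ with convex core $M_n$. The maps $F_\eta$ identify $\hY$ with $\hM$ minus its edges. From now on we work on $\cG$, and regard $g_0$ and the metric $g$ of $\hM$ as two metrics on this one space.

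Let $\mathcal B_e\subset\hM$ be the cusp region of $e$ together with $e$ itself. It is isometric to the preimage of a disc under the orthogonal projection $\HH\to\mathbb H^2$. By \eqref{filled},
\begin{equation}\label{gradrho}
|\nabla\log\rho|_g\leq2\quad\text{where }\eta_e\rho\leq1.
\end{equation}

We will use the following decomposition twice. Given a large $R$, put $\rho_1=\rho_0e^R$. Call an edge \emph{small} if $k_e\leq K$ and \emph{large} otherwise. Here $K$ is any constant so big, in terms of $R$, that $\eta_e\rho_1\leq1$ for large edges, and that
\begin{equation}\label{close}
|g-g_0|\leq g_0/R\quad\text{at depth at most $\rho_1$, in cells with no small edge.}
\end{equation}
Let $\mathcal D$ be the union of the sets $\mathcal B_e\cap\{\rho>\rho_1\}$ over large edges, with $\rho=\infty$ on $e$. For a small edge, let $\mathcal S_e$ be its ring minus $\mathcal D$. Put $\mathcal S=\bigcup\mathcal S_e$.

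\begin{lemma}\label{local}
Fix $R$, $K$ and $R'$. For large $n$, the $R'$-neighbourhoods of the sets $\mathcal S_e$ lie in disjoint simply connected open subsets $U_e$ of $\hM$.
\end{lemma}

\begin{proof}
Take the interior of the union of the cells within graph distance $r_n/4$ of the ring of $e$, and remove all edges other than $e$. Call this $U_e$. These sets are disjoint by Lemma \ref{typical}. The set $U_e\setminus e$ retracts to a connected graph whose only cycle goes round $e$, so $U_e$ is simply connected.

The other edges of these cells have parameters $O(1/r_n)$. By \eqref{gradrho}, a path of length $R'$ starting in $\mathcal S_e$ stays at depth at most $\rho_1e^{2R'}$ in their cusp regions. There $g\asymp g_0$. By \eqref{cross}, the path reaches only a bounded graph distance from the ring, and so it stays in $U_e$.
\end{proof}

\subsection{Behaviour of geodesics under the filling}

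\begin{lemma}\label{forward}
Every clean geodesic of length $\ell\leq\log^2n$ is homotopic in $M_n$ to a primitive closed geodesic whose length is within $n^{-1/6}$ of $\ell$. Distinct clean geodesics give distinct geodesics of $M_n$.
\end{lemma}

\begin{proof}
In the cyclic cover of $\hY$ defined by the geodesic, take the closed tube of radius $r=cn^{-1/100}$ about the core. By \eqref{cross}, it projects into cells on or adjacent to the cycle. Their parameters are $O(n^{-1/10})$, so Proposition \ref{cell} gives $|g-g_0|\leq Cn^{-0.18}g_0$ on the tube.

Minimise $g$-length among loops in the tube homotopic to the core. Both lengths of a minimiser are $\ell+O(n^{-0.18}\log^2n)$. On the other hand, such a loop touching the boundary has $g_0$-length $d$ with $\sinh(d/2)\geq\cosh r\sinh(\ell/2)$, so $d\geq\ell+cn^{-0.02}$. The minimiser is therefore interior, and projects to a closed geodesic of $\hM$. This lies in $M_n$, avoids the edges, and is homotopic in $\hY$ to the original geodesic. The last property gives primitivity and injectivity.
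\end{proof}

In the other direction we need a statement about all geodesics.

\begin{lemma}\label{backward}
Fix $\varepsilon>0$. For large $n$, every primitive closed geodesic $\gamma$ of $M_n$ is homotopic in $M_n$ to a primitive closed geodesic of $Y_n$ of length at most $(1+\varepsilon)\ell(\gamma)$. In particular, the injectivity radius of $\hM$ is at least an absolute constant.
\end{lemma}

\begin{proof}
Consider a maximal arc of $\gamma$ in some $\mathcal B_e$. Let its ends have coordinates $u,u'$, and let their projections to the disc be at distance $b$. Its length $d$ satisfies
\[\cosh d=\cosh(u-u')+2\cosh u\cosh u'\sinh^2(b/2).\]
If $s$ is the length of the shorter boundary arc between the projections, then $\sinh(b/2)\geq s/\pi$. For $g_0$, the same boundary arc is horocyclic, of length $s_0\leq Cs$. The geodesic homotopic to it has length $b_0$ with $\sinh(b_0/2)=s_0/2$. The displayed formula also holds for $g_0$. So the two ends are joined in $\mathcal B_e\setminus e$ by a path whose $g_0$-length $d_0$ satisfies $\sinh(d_0/2)\leq C\sinh(d/2)$, that is,
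\[d_0\leq\min(Cd,\,d+C).\]
Since $\mathcal B_e$ is simply connected, replacing the arc by this path does not change the homotopy class in $\hM$.

Make this replacement for all arcs at small edges, and for those arcs at large edges that enter $\mathcal D$. The latter have $d\geq R$ by \eqref{gradrho}. On the rest of $\gamma$, we have \eqref{close} outside $\mathcal S$, and $g_0\leq Cg$ inside $\mathcal S$. We obtain a loop in $\hY$ of $g_0$-length at most
\[(1+C/R)\,\ell(\gamma)+Ct,\]
where $t$ is the time that $\gamma$ spends in $\mathcal S$.

By compactness of the set of cell shapes, a lift of $\mathcal S_e\cap M_n$ to $\HH$ has diameter at most a constant $C(R,K)$. A geodesic segment of length $R'$ starting in $\mathcal S_e$ stays in $U_e$, which lifts homeomorphically to $\HH$. So $\gamma$ spends time at most $C(R,K)$ in $\mathcal S$ during any interval of length $R'$. Averaging gives $t\leq C(R,K)\ell(\gamma)/R'$.

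Choose $R$, then $K$, then $R'$, so that the loop has length at most $(1+\varepsilon)\ell(\gamma)$. It is neither trivial, nor parabolic, nor a proper power in $\hY$, because $\gamma$ is primitive and non-trivial in $M_n$. Its geodesic representative is the one we want.
\end{proof}

The two lemmas show that, for fixed $\varepsilon\in(0,1)$ and all $L\leq\frac12\log^2n$,
\begin{equation}\label{sandwich}
N_n(L-n^{-1/6})-B_n((1+\varepsilon)L)\ \leq\ Z_n(L)\ \leq\ N_n(L+n^{-1/6})+B_n(L).
\end{equation}

\section{Proof step 3: The dimension of the limit set}\label{step3}

Let $\Delta\geq0$ be the Laplacian, whose spectrum on $\HH$ is $[1,\infty)$. We use the following facts about a geometrically finite Kleinian group whose limit set has dimension $d$ \cite{LP,Su2,Su3}. The bottom of the spectrum is less than $1$ exactly when $d>1$. It is then a simple isolated eigenvalue, equal to $d(2-d)$. Its eigenfunction is the integral of the $d$-th power of the Poisson kernel against the Patterson--Sullivan measure, which has no atoms.

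Put $\nu=\delta(2-\delta)<1$. Let $\phi>0$ be this eigenfunction for the full symmetry group of the tiling, normalised by $\int_D\phi^2=1$. It satisfies Neumann conditions on the faces and descends to $\hY$. We have
\[\phi(z,t)=\int\Big(\frac t{|z-\zeta|^2+t^2}\Big)^\delta d\mu(\zeta),\]
for a non-zero, locally finite, $P$-invariant measure $\mu$ on the strip $|y|\leq1$. Summing over the periods of $\mu$ gives the second of the estimates
\begin{equation}\label{phi}
|\nabla\phi|_{g_0}\leq\delta\phi,\qquad\phi\asymp\rho^{1-\delta}(\cosh u)^{-\delta}\quad\text{for }\rho\geq\rho_0,
\end{equation}
and the first follows by differentiating the kernel. Thus, in a cusp region of $D$, the measure $\phi^2\,d\vol_{g_0}$ has density comparable to $\rho^{-2\delta}$ in the variable $\rho$.

\subsection{The spectral gap}

\begin{lemma}\label{gap}
There is an absolute $\kappa\in(0,1-\nu)$ such that the spectrum of $\hM$ below $\nu+\kappa$ consists of at most one eigenvalue, which is simple.
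\end{lemma}

\begin{proof}
We begin with $\hY$. For $\psi\in H^1(\hY)$ and a cell $T$, put $a_T=\int_T\psi\phi$. The union of two adjacent cells $T,T'$ is a fundamental domain of a reflection group commensurable with $\Gamma$. So $\nu$ is a simple isolated eigenvalue at the bottom of its Neumann spectrum, and
\[\int_T(\psi-a_T\phi)^2+(a_T-a_{T'})^2\leq C\int_{T\cup T'}\big(|\nabla\psi|^2-\nu\psi^2\big).\]
If $\psi\perp\phi$ then $\sum a_T=0$. The expansion of $G_n$ and Cheeger's inequality give $\sum a_T^2\leq C\sum_{T\sim T'}(a_T-a_{T'})^2$. Summing over links, we get
\begin{equation}\label{gapY}
\int|\nabla\psi|^2\geq(\nu+c)\int\psi^2\quad\text{on }\hY,\text{ for }\psi\perp\phi.
\end{equation}

On $\hM$, let $\alpha=\frac\pi{2R}\min(R,\log(\rho/\rho_0))$ on the regions $\mathcal B_e$ of large edges, and $\alpha=0$ elsewhere. Let $\alpha'=\frac\pi{2R}\min(R,d(\cdot,\mathcal S))$. Put
\[\chi_1=\sin\alpha,\qquad\chi_2=\cos\alpha\cos\alpha',\qquad\chi_3=\cos\alpha\sin\alpha'.\]
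Then $\sum\chi_i^2=1$, and $\sum|\nabla\chi_i|^2\leq C/R^2$ by \eqref{gradrho}. So, for $\psi\in H^1(\hM)$,
\[\int|\nabla\psi|^2\geq\sum_i\int|\nabla(\chi_i\psi)|^2-\frac C{R^2}\int\psi^2.\]
The functions $\chi_1\psi$ and $\chi_2\psi$ are supported in the sets $\mathcal B_e$ and $U_e$ respectively. These lift to $\HH$, so both Rayleigh quotients are at least $1$. On the support of $\chi_3$ we have \eqref{close}. Hence \eqref{gapY} applies to $\chi_3\psi$, up to a factor $1-O(1/R)$, provided that $\chi_3\psi\perp\phi$ in $L^2(\hY)$. This is one linear condition on $\psi$. Take $R$ to be a large constant and apply the min-max principle.
\end{proof}

\subsection{The transplanted eigenfunction}
We now regard $\phi$ as a function on $\hM$. Define, with respect to $g$,
\[\cE(\psi,\psi')=\int\big(\nabla\psi\cdot\nabla\psi'-\nu\psi\psi'\big),\qquad\cE(\psi)=\cE(\psi,\psi).\]
A subscript indicates the domain of integration.

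\begin{lemma}\label{energy}
Let $T=T_\eta$, with $\eta\in\mathcal K$. Then:
\begin{enumerate}
\item $\int_T\phi^2=1+O(|\eta|^{2\delta-1})$ and $\cE_T(\phi)=O(|\eta|^{2\delta-1})$;
\item $\cE_T(\phi)\leq-c|\eta|^{2\delta-1}$ if $|\eta|$ is small enough;
\item $|\cE_T(\phi,\psi)|\leq C|\eta|^{\delta-1/2}\|\psi\|_{H^1(T)}$ for all $\psi\in H^1(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the metric $g_0$, the Neumann condition gives $\cE_D(\phi,\cdot)=0$. Extend $\omega$ by $1$ on the thick part. In a cusp region $1-\omega\asymp\min(1,\eta_e^2\rho^2)$. Since $1<2\delta<3$, \eqref{phi} gives
\begin{equation}\label{loss}
\int_D(1-\omega)\phi^2\,d\vol_{g_0}\asymp|\eta|^{2\delta-1}.
\end{equation}

Let $g'$ equal $g_0$ on the thick part, and \eqref{filled} with $\beta_e=1$ on the cusp regions. Then $g\asymp g'$ and $|g-g'|\leq C|\eta|^2g'$. Passing from $g_0$ to $g'$ multiplies the volume form, and the $u$-part of the Dirichlet integrand, by $\omega\leq1$. It leaves the rest of the Dirichlet integrand unchanged. Therefore
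\[\cE_T(\phi)=-\int_D(1-\omega)\big((\partial_u\phi)^2-\nu\phi^2\big)\,d\vol_{g_0}+O(|\eta|^2),\]
and similarly for $\int_T\phi^2$. As $2\delta-1<2$, (1) follows from \eqref{loss}.

For a function $\psi$ of $u$, substituting $\psi=v/\cosh u$ gives the inequality
\[\int_\R(\partial_u\psi)^2\cosh^2u\,du=\int_\R\big((\partial_uv)^2+v^2\big)du\geq\int_\R\psi^2\cosh^2u\,du.\]
It applies to $\phi$ by \eqref{phi}. Since $\omega$ does not depend on $u$ and $\nu<1$, (2) also follows from \eqref{loss}.

For (3), put $\rho_e=\max(\rho_0,1/\eta_e)$. Let $\chi$ be $1$ on the thick part and for $\rho\leq\rho_e$, be $0$ for $\rho\geq2\rho_e$, and be affine in $\rho$ in between. Its gradient is bounded. On its support, $g\asymp g_0$ and $|g-g_0|\leq C(|\eta|^2+1-\omega)g_0$. Subtract from $\cE_T(\phi,\chi\psi)$ its value for $g_0$, which is zero. Cauchy--Schwarz and \eqref{loss} then give the required bound for this term. On the support of $1-\chi$ we have $1-\omega\geq c$. So the squared $H^1$-norm of $\phi$ there is $O(|\eta|^{2\delta-1})$, which bounds $\cE_T(\phi,(1-\chi)\psi)$.
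\end{proof}

The edges have codimension two, so they are removable for $H^1$, and $\phi\in H^1(\hM)$. The sum of $|\eta|^{2\delta-1}$ over all cells is $O(\Sigma_n)$. Hence
\begin{equation}\label{quasi}
\|\phi\|^2=n+O(\Sigma_n),\qquad|\cE(\phi)|\leq C\Sigma_n,\qquad|\cE(\phi,\psi)|\leq C\Sigma_n^{1/2}\|\psi\|_{H^1}.
\end{equation}
The Rayleigh quotient of $\phi$ is $\nu+O(n^{-1/2})$. So there is exactly one eigenvalue below $\nu+\kappa$, namely $\nu_n=\delta_n(2-\delta_n)$, and $\delta_n>1$.

Let $\phi^\perp$ be the component of $\phi$ orthogonal to its eigenfunction. By Lemma \ref{gap},
\[c\|\phi^\perp\|_{H^1}^2\leq\cE(\phi^\perp)=\cE(\phi,\phi^\perp)\leq C\Sigma_n^{1/2}\|\phi^\perp\|_{H^1}.\]
Thus $\|\phi^\perp\|^2_{H^1}\leq C\Sigma_n$, and the spectral decomposition of $\cE(\phi)$ reads
\begin{equation}\label{shift}
(\nu_n-\nu)\big(n+O(\Sigma_n)\big)=\cE(\phi)-\cE(\phi^\perp).
\end{equation}
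Since $\nu_n-\nu=-(\delta_n-\delta)(\delta_n+\delta-2)$, we conclude that, on $\cG$,
\begin{equation}\label{deltabound}
|\delta_n-\delta|\leq C\Sigma_n/n\leq Cn^{-1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{limitlaw}}
For $k\geq3$, take the cell with $\eta_{12}=\tan(\pi/k)$ and all other parameters zero. By \eqref{angle}, $k$ copies of it fit round a geodesic in $\HH$. Call their union $\mathcal R_k$, and let $J_k=\cE_{\mathcal R_k}(\phi,\cdot)\in H^{-1}(\HH)$. We define
\begin{equation}\label{bk}
b_k=\frac{\big\langle J_k,(\Delta_{\HH}-\nu)^{-1}J_k\big\rangle-\cE_{\mathcal R_k}(\phi)}{2\delta-2}.
\end{equation}
The first term of the numerator is non-negative. So Lemma \ref{energy} gives $|b_k|\leq Ck^{2-2\delta}$ for all $k$, and $b_k\geq ck^{2-2\delta}$ for large $k$. The series $\Xi$ therefore converges in $L^1$. Its law is infinitely divisible, with infinite L\'evy measure because $\sum1/(2k)=\infty$. Such a law has no atoms \cite[Theorem 27.4]{Sato}.

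Fix a smooth function $\Theta$ that vanishes on $[0,\nu+\kappa/2]$ and equals $1/(t-\nu)$ for $t\geq\nu+\kappa$. On any complete manifold, $\Theta(\Delta):H^{-1}\to H^1$ has norm at most $C$. With $J=\cE(\phi,\cdot)$, we have $\phi^\perp=\Theta(\Delta)J$. So the right side of \eqref{shift} is
\[\cE(\phi)-\langle J,\Theta(\Delta)J\rangle.\]
We evaluate this in three stages.

\emph{Discarding large edges.} Fix a large $K$. In both $\cE(\phi)$ and $J$, keep only the rings of the edges of valence at most $K$. By Lemma \ref{energy}, the error is $O((\Sigma_n\Sigma_{n,K})^{1/2})$. By \eqref{Sigma}, it tends to zero in probability when first $n\to\infty$ and then $K\to\infty$. For fixed $K$, the number of rings kept is tight.

\emph{The shape of a ring.} Let $e$ have valence $k\leq K$. The other five parameters of each cell in its ring are $O(1/r_n)$. The angles at $e$ add up to $2\pi$, so $\eta_e\to\tan(\pi/k)$ by \eqref{angle}, uniformly on $\cG$. Lift the ring to $\HH$ so that it converges to $\mathcal R_k$, and extend $\phi$ and $\nabla\phi$ by zero outside it.

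By Proposition \ref{cell}, these two fields converge almost everywhere to those of $\mathcal R_k$. Their $L^2$-norms converge too, by dominated convergence on $D$. So they converge in $L^2(\HH)$. The energy of the ring thus tends to $\cE_{\mathcal R_k}(\phi)$, and its functional tends to $J_k$. Moreover, cutting both fields off outside a large fixed ball about the midpoint of $e$ changes the functional arbitrarily little in $H^{-1}$, both on $\HH$ and on $\hM$.

\emph{Separating the rings.} The $j$-th derivative of $s\mapsto\Theta(s^2)$ is $O_j((1+|s|)^{-2-j})$. So, away from $0$, its Fourier transform is smooth and decreases rapidly with all its derivatives. Cutting this transform off smoothly outside $[-R',R']$ changes $\Theta(\Delta):H^{-1}\to H^1$ by an operator whose norm tends to zero as $R'\to\infty$, uniformly over complete manifolds.

By finite propagation speed for the wave equation \cite{CGT}, the new operator depends only on the geometry within distance $R'$ of the support of its argument, and enlarges supports by at most $R'$. By Lemma \ref{local}, balls of any fixed radius about the midpoints of the small edges are embedded and disjoint for large $n$. So the cross terms between different rings tend to zero, and each diagonal term may be computed in $\HH$. There $\Theta(\Delta)=(\Delta-\nu)^{-1}$.

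Putting this into \eqref{shift}, we find that
\[n(\delta_n-\delta)-\sum_{k=3}^Kb_kE_k\longrightarrow0\]
in probability, when first $n\to\infty$ and then $K\to\infty$. On $\cG$, the number $E_k$ counts the parabolic cycles of length $k$. By Lemma \ref{stein}, $(E_3,\dots,E_K)$ converges in distribution to $(\xi_3,\dots,\xi_K)$. The theorem follows. \qed

\section{Proof step 4: The length spectrum of $M_n$}\label{step4}

\subsection{Long geodesics}
We use Selberg's pre-trace formula, integrated over a neighbourhood of the convex core, and keep track of the dependence on $n$.

\begin{prop}\label{long}
On $\cG$, for all $L\geq1$,
\[N_n(L)=\tfrac12\Li(e^{\delta_nL})+O\big(ne^{(\delta_n-c)L}\big).\]
\end{prop}

\begin{proof}
Put $\sigma=\delta_n-1\in(0.3,0.4)$. For a non-trivial conjugacy class in $\pi_1(M_n)$, let $\ell+i\vartheta$ be its complex length and $\ell_*$ the length of the underlying primitive class. Define
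\[\Psi(L)=\sum_{\ell\leq L}\frac{\ell_*}{2(\cosh\ell-\cos\vartheta)}.\]
Let $L>0$ and $0<\tau\leq1$. Take a smooth even function $\zeta$ that is $1$ on $[0,L]$, decreases on $[L,L+\tau]$ and vanishes afterwards, with $|\zeta^{(j)}|\leq C\tau^{-j}$ for $j\leq4$. The radial kernel $\mathsf k(d)=-\zeta'(d)/(2\pi\sinh d)$ is non-negative and supported in $[L,L+\tau]$. Its Selberg transform, at the spectral value $1+r^2$, is $h(r)=\int\zeta(t)e^{irt}dt$.

Let $\Omega_R$ be the $R$-neighbourhood of $M_n$ in $\hM$. Truncated tetrahedra have bounded volume, and $\partial M_n$ consists of $4n$ triangles. So $\vol(\Omega_R)\leq Cne^{2R}$. We estimate
\[I=\int_{\Omega_R}\ \sum_{\gamma\in\pi_1(M_n)}\mathsf k(d(z,\gamma z))\,dz\]
in two ways.

\emph{Geometric side.} A point at distance $s$ from the axis of $\gamma$ is moved by $d$, where
\[\cosh d=\cosh\ell\cosh^2s-\cos\vartheta\sinh^2s.\]
Unfolding, and integrating against $2\pi\ell_*\sinh s\cosh s\,ds$, shows that the class of $\gamma$ contributes $\ell_*\zeta(\ell)/(2(\cosh\ell-\cos\vartheta))$ to the integral over all of $\hM$. The preimage of $\Omega_R$ contains the $R$-tube about every axis. Outside that tube $d\geq\ell+2R-C$, since $\ell\geq c$ by Lemma \ref{backward}. So, if $R$ is at least an absolute constant $R_0$, the classes with $\ell>L-R$ contribute fully to $I$. By positivity,
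\begin{equation}\label{geom}
\Psi(L)-\Psi(L-R)\leq I\leq\Psi(L+\tau).
\end{equation}

\emph{Spectral side.} Let $\varphi$ be the positive unit eigenfunction for $\nu_n$. In the hyperboloid model, it is an integral of $|\langle z,\xi\rangle|^{-\delta_n}$ over limit points $\xi$. A point at distance $u$ from the core lifts to $z=b\cosh u+v\sinh u$, where $b$ lies on a boundary plane with outward normal $v$. For limit points, $\langle b,\xi\rangle\leq\langle v,\xi\rangle\leq0$. Hence $\varphi(z)\asymp e^{-\delta_nu}\varphi(b)$, and $\int_{\Omega_R}\varphi^2=1-O(e^{-2\sigma R})$. The contribution of $\varphi$ to $I$ is this integral times
\[h(i\sigma)=\sigma^{-1}e^{\sigma L}\big(1+O(\tau+e^{-2\sigma L})\big).\]

On the rest of the spectrum, $|\operatorname{Im}r|\leq\sigma-\kappa'$ for an absolute $\kappa'\in(0,0.3)$, by Lemma \ref{gap} and \eqref{deltabound}. Integrating by parts gives there
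\[(2+r^2)^2|h(r)|\leq C(L+1)\tau^{-3}e^{(\sigma-\kappa')L}.\]
The injectivity radius is bounded below, so $(\Delta+1)^{-1}$ has bounded norm from $L^2$ to $L^\infty$, and hence from $L^1$ to $L^2$. The last bound is therefore also a pointwise bound for the remaining part of the kernel. We obtain
\begin{equation}\label{spec}
I=\sigma^{-1}e^{\sigma L}\Big(1+O\big(\tau+e^{-2\sigma R}+n(L+1)\tau^{-3}e^{2R-\kappa'L}\big)\Big).
\end{equation}

\emph{Conclusion.} First take $R=R_0$ and $\tau=1$. Summing \eqref{geom} over consecutive intervals gives $\Psi(L)\leq Cne^{\sigma L}$. For large $L$, now take $R=\kappa'L/6$ and $\tau=e^{-R}$, and use this bound for $\Psi(L-R)$. Then \eqref{geom} and \eqref{spec} give
\[\Psi(L)=\sigma^{-1}e^{\sigma L}+O\big(ne^{(\sigma-c)L}\big).\]
The crude bound also shows that there are $O(ne^{\delta_nL})$ classes of length at most $L$. Since $\delta_n<1.4$, discarding the non-primitive classes and replacing the denominators by $e^\ell$ changes $\Psi$ by $O(n)$. Each unoriented geodesic accounts for two classes, so
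\[2\int_0^L\ell e^{-\ell}\,dN_n(\ell)=\sigma^{-1}e^{\sigma L}+O\big(ne^{(\sigma-c)L}\big).\]
Partial summation finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{pgt}}
Put $L_0=\frac1{400}\log n$. By Proposition \ref{long}, there is an absolute $A\geq1$ such that, on $\cG$,
\begin{equation}\label{Ncount}
N_n(L)=\tfrac12\Li(e^{\delta_nL})\big(1+O(e^{-cL})\big)
\end{equation}
for all $L\geq A\log n-1$. We must extend this down to $L_0$.

Fix $\varepsilon\in(0,\frac1{10})$ with $2A\delta\varepsilon\leq10^{-3}$, and put
\[X(L)=|Z_n(L)-\lambda([0,L])|+B_n((1+\varepsilon)L).\]
For $L_0-1\leq L\leq2A\log n$, Proposition \ref{moments} gives $\E X(L)\leq Cn^{-1/1000}e^{\delta L}$. In this range, \eqref{sandwich} gives on $\cG$
\begin{equation}\label{bridge}
N_n(L-n^{-1/6})-X(L)\leq\lambda([0,L])\leq N_n(L+n^{-1/6})+X(L).
\end{equation}

We first use this to estimate $\lambda$. Given a large $L$, take $n=\lfloor e^{L/A}\rfloor$. By Markov's inequality, some gluing in $\cG$ has $X(L)\leq Cn^{-1/1000}e^{\delta L}$. Applying \eqref{Ncount}, \eqref{bridge} and \eqref{deltabound} to that gluing yields the deterministic estimate
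\begin{equation}\label{lambdacount}
\lambda([0,L])=\tfrac12\Li(e^{\delta L})\big(1+O(e^{-cL})\big).
\end{equation}

Now let $n$ be arbitrary again, and take a grid of mesh $n^{-1/3000}$ in $[L_0-1,2A\log n]$. By Markov's inequality, $X(L)\leq n^{-1/3000}e^{\delta L}$ at all grid points, except with probability $O(n^{-1/3000}\log n)$. Then \eqref{bridge}, \eqref{lambdacount} and the monotonicity of $N_n$ give
\[N_n(L)=\tfrac12\Li(e^{\delta L})\big(1+O(n^{-c})\big)\qquad\text{for }L_0\leq L\leq A\log n.\]
By \eqref{deltabound}, we may replace $\delta$ by $\delta_n$ here. This is \eqref{Ncount} in the missing range, with a smaller $c$. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{sharp}}
Let $N_\cP(L)$ be the number of points of $\cP$ in $[0,L]$. If $e^{\delta L}=i^4$ for an integer $i$, Chebyshev's inequality shows that $|N_\cP(L)-\lambda([0,L])|>i^3$ has probability $O(i^{-2})$. Sum over $i$, and use monotonicity and \eqref{lambdacount}. With probability $1-O(n^{-c})$, we get
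\begin{equation}\label{Pcount}
N_\cP(L)=\tfrac12\Li(e^{\delta L})\big(1+O(e^{-cL})\big)\qquad\text{for all }L\geq L_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Short lengths.} By Lemma \ref{words}, there are $O(n^{\delta/200})$ classes of length at most $2L_0$, and they all have depth $O(n^{1/400})$. By Lemma \ref{stein}, we can couple $M_n$ and $\cP$ so that $Z_n=N_\cP$ on $[0,2L_0]$ with probability $1-O(n^{-c})$. Also $\E B_n(2L_0)\leq Cn^{\delta/200-1/70}$, so $B_n(2L_0)=0$ with probability $1-O(n^{-c})$. On these events and $\cG$, \eqref{sandwich} becomes
\[N_n(L-n^{-1/6})\leq N_\cP(L)\leq N_n(L+n^{-1/6})\qquad\text{for }L\leq\tfrac32L_0.\]
Hence $|\ell_j(M_n)-\ell_j|\leq n^{-1/6}$ whenever one of the two lengths is at most $L_0+1$. Such indices satisfy $j\leq n$, by \eqref{Pcount}. With \eqref{deltabound}, this proves the first inequality of the theorem for them.

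\emph{All other lengths.} Suppose that both lengths exceed $L_0+1$. Apply \eqref{Pcount} at $\ell_j$ and just below it, and do the same with Theorem \ref{pgt} at $\ell_j(M_n)$. We find that $\Li(e^{\delta\ell_j})$ and $\Li(e^{\delta_n\ell_j(M_n)})$ both equal $2j(1+O(j^{-c}))$. The derivative of $t\mapsto\log\Li(e^t)$ tends to $1$, so
\begin{equation}\label{rank}
|\delta_n\ell_j(M_n)-\delta\ell_j|\leq Cj^{-c}.
\end{equation}
Here $j\geq n^{1/400}$, so the first inequality follows after decreasing $c$.

The second inequality follows from the first and \eqref{deltabound}, again with a smaller $c$, because the support of $\lambda$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
In the coupling of Theorem \ref{main}, the maximum is at most $n^{-c}+L_n|\delta_n-\delta|$ with probability tending to one. If $L_n=o(n)$, this tends to zero in probability by Theorem \ref{limitlaw}.

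Conversely, suppose that $L_n\geq tn$ along a subsequence, for some $t>0$. The proof of \eqref{rank} used only the separate laws of $M_n$ and $\cP$. So \eqref{rank} holds with probability tending to one under \emph{every} coupling. Take $j=\lceil e^{tn}\rceil$. By \eqref{Pcount}, $\ell_j=(1+o(1))tn/\delta\leq L_n$. Moreover,
\[\ell_j-\ell_j(M_n)=\frac{\delta_n-\delta}{\delta_n}\,\ell_j+o(1)\longrightarrow\frac{t\,\Xi}{\delta^2}\quad\text{in distribution.}\]
Since $\Xi\neq0$ almost surely, the maximum does not tend to zero in probability.
\end{proof}

\end{document}
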